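\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\phi}{\varphi}
\title{A rainbow Fan theorem and closure conditions for Hamiltonicity in graph systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G=(G_1,\ldots,G_n)$ be a system of graphs on one set of $n\ge3$
vertices. Call a vertex low if its degree is below $n/2$ in some member,
and let $\ell$ be the number of low vertices. We prove that $\G$ has a
rainbow Hamilton cycle if its members are $2$-connected and any two low
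vertices at rainbow distance at most two are adjacent in every member.
This settles a problem of Chen and Chen, who needed in addition a common
edge or an aggregate degree bound. The conclusion still holds when such
pairs are adjacent in only $\min\{n,2\ell-1\}$ members. For
$2\le\ell\le n/4$, adjacency in $\ell-1$ members suffices, and this is
best possible. We also prove a version in which distance is measured
inside single members. For $\ell\le n/6$, with no connectivity or local
hypothesis, a rainbow Hamilton cycle exists if and only if some rainbow
linear forest has degree two at every low vertex.
\end{abstract}

\noindent\textbf{Keywords:} graph system, rainbow Hamilton cycle, Fan-type
condition, rainbow distance, closure, switching

\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 05C45, 05C38, 05C35

\section{Introduction}

Graphs in this paper are finite and simple, and $[n]=\{1,\ldots,n\}$. By a
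\emph{graph system} we mean a list $\G=(G_1,\ldots,G_n)$ of $n\ge3$ graphs,
its \emph{members}, on one vertex set $V$ of size $n$. For a pair $e$ of
vertices, put
\[
 c(e)=\{i\in[n]:e\in E(G_i)\}.
\]
We say that $e$ \emph{admits} the colors in $c(e)$, and that $e$ is
\emph{common} if $c(e)=[n]$. A graph on $V$, or a set of pairs, is
\emph{rainbow} if its edges can be given distinct colors that they admit.

Fan \cite{Fan} proved that a $2$-connected graph of order $n$ is Hamiltonian
if, of any two vertices at distance two, at least one has degree at least
$n/2$. This contains the theorems of Dirac and Ore, both of which have now
been extended to graph systems. Joos and Kim \cite{JK} proved the rainbow
Dirac theorem conjectured in \cite{ADGMS}. The rainbow Ore theorem, in which
each member satisfies Ore's condition, is due to Li, Li, Wang and Wei
\cite{LLWW}, Ma, Guo, Liu and Hong \cite{MGLH}, and Zhang and You \cite{ZY}.
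These results do not cover Fan's theorem, which permits many pairwise
nonadjacent vertices of degree two.

Write $\delta(v)=\min_i d_{G_i}(v)$, and put
\[
 L=\{v:\delta(v)<n/2\},\qquad H=V\setminus L,\qquad \ell=|L|.
\]
The vertices of $L$ are \emph{low}, and those of $H$ are \emph{high}. Let
$d^c(u,v)$ denote the length of a shortest rainbow $u$--$v$ path. Chen and
Chen \cite{CC} introduced the following condition on distinct vertices $u,v$:
\begin{equation*}
 u,v\in L,\quad d^c(u,v)\le2\quad\Longrightarrow\quad uv\text{ is common}.
 \tag{RF}
\end{equation*}
When all members coincide, this is Fan's condition. Their main theorem
concerns a system of $2$-connected graphs that satisfies (RF) but has no
rainbow Hamilton cycle. It says that such a system has no common edge and
satisfies $2\sum_v\delta(v)+\Gamma\le n^2-1$, where $\Gamma\ge0$ is a
correction term determined by the numbers $\delta(v)$. They asked whether
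any such system exists. Our first result shows that none does.

\begin{theorem}[Rainbow Fan theorem]\label{thm:fan}
If every member of $\G$ is $2$-connected and $\G$ satisfies \textup{(RF)},
then $\G$ has a rainbow Hamilton cycle.
\end{theorem}

Chen and Chen also asked for a weaker local condition in place of the
common-edge requirement. We give one, and determine exactly how many members
are needed when at most a quarter of the vertices are low.

\begin{theorem}[Multiplicity conditions]\label{thm:mult}
Suppose that every member of $\G$ is $2$-connected and that any two low
vertices at rainbow distance at most two are adjacent in at least $\mu$
members. Then $\G$ has a rainbow Hamilton cycle in each of the following
cases.
\begin{enumerate}
\item $\mu\ge\min\{n,2\ell-1\}$.
\item $\ell\le n/4$ and $\mu\ge\ell-1$.
\end{enumerate}
Whenever $2\le\ell\le n/2-1$, the value $\mu=\ell-2$ does not suffice.
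\end{theorem}

Theorem~\ref{thm:fan} is the case $\mu=n$. The next result needs no
hypothesis on paths whose two edges have no color in common.

\begin{theorem}[Distance within members]\label{thm:member}
Suppose that every member of $\G$ is $2$-connected. Suppose also that any
two low vertices at distance at most two in some member are adjacent in more
than $n/2$ members, and in at least $\min\{n,2\ell-1\}$ members. Then $\G$
has a rainbow Hamilton cycle.
\end{theorem}

In particular, Theorem~\ref{thm:fan} stays true when $d^c(u,v)$ is replaced
by $\min_i d_{G_i}(u,v)$.

A \emph{cover} is a linear forest on $V$ in which every low vertex has degree
two. Thus the ends of its paths, including its isolated vertices, are high.
When few vertices are low, a rainbow cover is all that is needed. This is a
closure statement in the spirit of Bondy and Chv\'atal \cite{BC}.

\begin{theorem}[Closure on the high vertices]\label{thm:closure}
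A graph system with $\ell\le n/6$ has a rainbow Hamilton cycle if and only if
it has a rainbow cover.
\end{theorem}

\begin{corollary}[Few low vertices]\label{cor:few}
If every member of $\G$ is Hamiltonian and $3\ell^2\le n$, then $\G$ has a
rainbow Hamilton cycle.
\end{corollary}

Our plan follows the closure proofs of Fan's theorem (see Veldman
\cite{Veldman}): pass disjoint paths through the low vertices, then join
them through the high vertices. For the colors we use the two-color switch
and the flexible pairs of Li, Li, Wang and Wei \cite{LLWW}; a closely related
switching argument appears in \cite{MGLH}. Under Ore's condition any
uncolored pair can be repaired, whereas here a pair with a low end cannot.
The main new step, Proposition~\ref{prop:rich}, overcomes this by a second
extremal choice, starting from one pair that admits more than $2\ell$
colors. We use neither the results of \cite{CC} nor the rainbow Dirac and
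Ore theorems.

Section~\ref{sec:switch} develops the switching tools and proves
Theorem~\ref{thm:closure}. Section~\ref{sec:fan} proves
Theorems~\ref{thm:fan} and~\ref{thm:mult}, and deduces
Corollary~\ref{cor:few}. Section~\ref{sec:member} proves
Theorem~\ref{thm:member}. The remaining questions are collected in
Section~\ref{sec:concluding}.

\section{Rainbow switching and closure}\label{sec:switch}

\subsection{Switching and gap closure}

A \emph{frame} is a Hamilton cycle of the complete graph on $V$. Its edges
need not belong to any member. Frames may be partially colored, and colored
edges always carry distinct colors that they admit. For a pair $e$, put
$\lambda(e)=|e\cap L|$, and call $e$ \emph{high} if $\lambda(e)=0$.

Orient a frame $C$, and let $g=uv$ and $q=xy$ be distinct edges, with $v$
following $u$ and $y$ following $x$. \emph{Switching $g$ with $q$} replaces
these edges by the \emph{new edges} $ux$ and $vy$. The result is a frame.
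If $g$ and $q$ are adjacent, the new edges are $g$ and $q$ themselves. In
every case the new edges start uncolored, and all other edges keep their
colors. For $S\subseteq[n]$, define
\[
 w_S(q)=|c(ux)\cap S|+|c(vy)\cap S|.
\]
As $q$ runs through $E(C)\setminus\{g\}$, the vertex $x$ runs through
$V\setminus\{u\}$ and $y$ runs through $V\setminus\{v\}$. Hence, if $g$ is
high,
\begin{equation}\label{eq:count}
 \sum_{q\ne g}w_S(q)=\sum_{i\in S}\bigl(d_{G_i}(u)+d_{G_i}(v)\bigr)\ge n|S|.
\end{equation}
The first lemma is the count used in \cite[Lemma~2.1]{LLWW}.

\begin{lemma}[Two-color switch]\label{lem:switch}
Let $g$ be a high edge of a frame, and let $a,b$ be distinct colors. Some
switch of $g$ produces one new edge that admits both $a$ and $b$, and another
that admits at least one of them. In particular, the new edges can be colored
with $a$ and $b$.
\end{lemma}

\begin{proof}
The sum in \eqref{eq:count} has $n-1$ terms, so $w_{\{a,b\}}(q)\ge3$ for some
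$q$.
\end{proof}

Call a pair $e$ \emph{admissible} if it lies on a frame whose edges meeting
$L$, apart from $e$, form a rainbow set. Every cover extends to a frame by
adding high pairs. Therefore an edge $e$ of a cover $F$ is admissible
whenever $F-e$ is rainbow.

\begin{lemma}[Gap closure]\label{lem:gap}
If $\G$ has no rainbow Hamilton cycle, then every admissible pair $e$ lies on
a frame $C$ such that $C-e$ is rainbow.
\end{lemma}

\begin{proof}
Consider partially colored frames through $e$ in which $e$ is uncolored and
all other uncolored edges, called \emph{gaps}, are high. Such a frame exists
because $e$ is admissible. Choose one with the fewest gaps, and suppose that
it has a gap $g$. At least two colors $a,b$ are unused; write
$w=w_{\{a,b\}}$.

We have $w(q)\le2$ for every $q\notin\{e,g\}$. Otherwise we could switch $g$
with $q$ and color both new edges, leaving fewer gaps. If $q$ is a second
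gap, then $w(q)=0$. Indeed, both new edges are then high, so coloring just one
of them would leave fewer gaps. A second gap would therefore give
\[
 \sum_{q\ne g}w(q)\le4+0+2(n-3)<2n,
\]
contrary to \eqref{eq:count}. So $g$ is the only gap, and \eqref{eq:count}
forces $w(e)\ge3$. Switching $g$ with $e$ and coloring the new edges with
$a,b$ gives a rainbow Hamilton cycle, a contradiction.
\end{proof}

\subsection{Admissible pairs with many colors}

\begin{proposition}[One rich pair suffices]\label{prop:rich}
If some admissible pair $e$ is common or satisfies
$|c(e)|>2\ell-\lambda(e)$, then $\G$ has a rainbow Hamilton cycle.
\end{proposition}

\begin{proof}
Suppose that there is no such cycle. By Lemma~\ref{lem:gap}, $e$ lies on a
frame whose other edges use $n-1$ colors. The remaining color is not admitted
by $e$. Thus $e$ is not common, and $|c(e)|>2\ell-\lambda(e)$.

Let $P$ be a nonempty set of pairs and let $A\subseteq[n]$. Following
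\cite{LLWW}, call $(P,A)$ \emph{flexible} if, for every $p\in P$, the set
$P\setminus\{p\}$ can be colored bijectively with $A$. Put
\[
 B(P,A)=\Bigl(\bigcup_{p\in P}c(p)\Bigr)\setminus A.
\]
For each $i\in B(P,A)$, the whole of $P$ can be colored with $A\cup\{i\}$.
A \emph{realization} of $(P,A)$ is a frame $C$ containing $P$, with a coloring
$\phi$ of all of $E(C)\setminus P$ by colors outside $A$. Since $|A|=|P|-1$,
exactly one color outside $A$ is unused. As there is no rainbow Hamilton
cycle,
\begin{equation}\label{eq:unused}
 \text{the unused color of a realization is not in }B(P,A).
\end{equation}

\paragraph{Claim: one high gap can be closed.}
Let $(P,A)$ be flexible and let $g\notin P$ be a high edge of a frame
containing $P$. Suppose that all edges outside $P\cup\{g\}$ have colors
outside $A$, and let $a,b$ be the two unused colors outside $A$. If $g$ is
switched with $q$ as in Lemma~\ref{lem:switch}, then $q\notin P$, and
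coloring the new edges with $a,b$ gives a realization of $(P,A)$.

Indeed, if $q\in P$, we could color $P\setminus\{q\}$ with $A$ and the new
edges with $a,b$, obtaining a rainbow Hamilton cycle. The second assertion
follows at once.

\paragraph{The extremal choice.}
Consider the flexible pairs $(P,A)$ that have a realization and satisfy
\[
 e\in P,\qquad |B(P,A)|\ge|c(e)|.
\]
The pair $(\{e\},\varnothing)$ is one of them. Choose one with $|P|$ maximum,
and write $B=B(P,A)$. Among its realizations, choose $(C,\phi)$ to minimize
\[
 D=\sum_{\substack{p\in E(C)\setminus P\\ \phi(p)\notin B}}\lambda(p).
\]
Let $t$ be the unused color. By \eqref{eq:unused}, $t\notin B$ and every color
of $B$ is used by $\phi$. At most $2\ell-\lambda(e)<|B|$ edges of $C-e$ meet
$L$. Hence some high edge $g\notin P$ has a color $a\in B$.

Uncolor $g$ and apply Lemma~\ref{lem:switch} with the colors $a,t$. Let $q$ be
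the edge switched with $g$. Name the new edges $f,f'$ so that $f$ admits both
colors and $f'$ admits at least one. By the Claim and \eqref{eq:unused}, we
have $q\notin P$ and $s:=\phi(q)\notin B$. Put
\[
 P'=P\cup\{f\},\qquad A'=A\cup\{a\}.
\]
This pair is flexible. If $f$ is omitted, then $P$ can be colored with $A'$
because $a\in B$. If an edge of $P$ is omitted, then the rest of $P$ takes $A$
and $f$ takes $a$. Moreover,
$B(P',A')\supseteq(B\setminus\{a\})\cup\{t\}$. By the maximality of $|P|$, the
pair $(P',A')$ has no realization. Three cases remain.

If $f'$ admits $t$, then giving it color $t$ realizes $(P',A')$, a
contradiction.

If $f'$ is high, leave it uncolored. The Claim applies to $(P',A')$ with the
gap $f'$ and the unused colors $s,t$. Again $(P',A')$ has a realization, a
contradiction.

Otherwise $f'$ admits $a$ and $\lambda(f')\ge1$. Color $f'$ with $a$ and $f$
with $t$. This is another realization of $(P,A)$. The edges $g$ and $f'$, of
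color $a$, do not contribute to $D$, while the contribution of $q$ is replaced
by that of $f$. Since $g$ is high, $\lambda(f)+\lambda(f')=\lambda(q)$. The
new value is therefore
\[
 D-\lambda(q)+\lambda(f)=D-\lambda(f')<D,
\]
contrary to the choice of $(C,\phi)$.
\end{proof}

\subsection{Closure on the high vertices}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Since $2\ell<n$, every Hamilton cycle has a high edge. Deleting such an edge
from a rainbow Hamilton cycle leaves a rainbow cover.

Conversely, let $F$ be a rainbow cover with its high edges deleted. It has at
most $2\ell$ edges, so the set $S$ of colors unused on $F$ satisfies
$|S|\ge n-2\ell\ge4\ell$. Extend $F$ to a frame, and let $g$ be an added edge.
By \eqref{eq:count}, some $q$ has $w_S(q)>|S|$. Switch $g$ with $q$. Each new
edge admits a color in $S$, and one of them, say $e$, admits more than
$|S|/2\ge2\ell$ colors. Giving the other new edge a color in $S$ shows that
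$e$ is admissible. Now apply Proposition~\ref{prop:rich}.
\end{proof}

\paragraph{Scope.}
The theorem fails for $\ell=n/2+4$. Let $m\ge1$ and $n=2m+12$, and give
distinct colors to the edges of the path
\[
 Q=u\,x_0\,y_1\,x_1\cdots y_m\,x_m\,z_1\cdots z_9\,v.
\]
Put $Y=\{y_1,\ldots,y_m\}$ and $Z=\{z_1,\ldots,z_9\}$. In every color, add all
edges from $Y$ to $Y\cup Z\cup\{u,v\}$. Also join $u$ and $v$ to all of $Z$ in
every color, except that in the color of $z_jz_{j+1}$ they are not joined to
$z_j,z_{j+1},z_9$. Then $H=Y\cup\{u,v\}$, and $Q$ is a rainbow cover.

Each $x_j$ has degree two in the union of the members. A Hamilton cycle of
the union therefore contains $ux_0y_1\cdots x_mz_1$. As $u$ and $v$ are
nonadjacent, the cycle contains all of $Q-\{u,v\}$ except one edge
$z_jz_{j+1}$. Its edges at $u$ and $v$ end in $x_0,z_j,z_{j+1},z_9$. None of
its edges admits the color of $z_jz_{j+1}$, so it is not rainbow.

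\section{Hamilton cycles under the Fan condition}\label{sec:fan}

\subsection{Cells and exits}

In this subsection every member is $2$-connected. We also assume that $L$ is
partitioned into $k$ nonempty \emph{cells}, so that two low vertices are
adjacent in some member exactly when they lie in the same cell.

An \emph{exit pair} of a cell $K$ consists of two edges from $K$ to $H$ with
distinct high ends and, if $|K|\ge2$, distinct low ends. An \emph{exit system}
consists of one exit pair for each cell, with all $2k$ high ends distinct.
Given an exit system, join the low ends of each exit pair by a spanning path
of its cell. The result is a cover with $\ell+k$ edges, and $\ell+k\le n$
because $|H|\ge2k$.

\begin{lemma}[Exit pairs]\label{lem:exit}
Suppose that $|H|\ge2$, and let $K$ be a cell. Every member contains an exit
pair of $K$, and any $\min\{3,|K|+1\}$ colors yield a rainbow exit pair. If
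$|K|=1$, its first edge may be chosen freely in the first color.
\end{lemma}

\begin{proof}
For $|K|=1$ this follows from minimum degree two. Let $|K|\ge2$. All edges
leaving $K$ end in $H$. If a member had no two disjoint edges leaving $K$,
K\"onig's theorem would give one vertex meeting all of them, contrary to
$2$-connectivity.

Take exit pairs $M_1=\{xy,x'y'\}$, $M_2$ and $M_3$ from three members, where
$x,x'\in K$. If there is no rainbow exit pair, each edge of $M_2\cup M_3$ meets
both edges of $M_1$. Then $M_2=M_3=\{xy',x'y\}$, and this pair is itself
rainbow.
\end{proof}

\begin{lemma}[Nontrivial cells]\label{lem:cells}
Suppose that every pair inside a cell admits at least $\min\{n,2\ell-1\}$
colors. Then $\G$ has a rainbow Hamilton cycle if either
\begin{enumerate}
\item $|H|\le1$, or
\item there is a rainbow exit system and some cell has at least two vertices.
\end{enumerate}
\end{lemma}

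\begin{proof}
In case (1), $G_1[L]$ is connected, so $L$ is a single cell. Since
$2\ell-1\ge2n-3\ge n$, all pairs in $L$ are common. If $H$ were empty, every
member would be complete and no vertex would be low. Thus $H=\{u\}$. Choose
distinct $x\in N_{G_1}(u)$ and $x'\in N_{G_2}(u)$, and join them by a spanning
path of $L$ in the remaining colors.

In case (2), extend the exit system to a cover $F$ as above. Since
$k\le\ell-1$, it has $\ell+k\le\min\{n,2\ell-1\}$ edges. The coloring of the
exits therefore extends greedily to $F$. An edge $e$ of $F$ inside a cell is
admissible, and it is common or satisfies
$|c(e)|\ge2\ell-1>2\ell-\lambda(e)$. Apply Proposition~\ref{prop:rich}.
\end{proof}

\subsection{The rainbow Fan theorem}

Assume the hypotheses of either part of Theorem~\ref{thm:mult}. If $\ell\ge3$,
then $\mu\ge2$. Any path on three low vertices in the union of the members is
then rainbow, so its ends are adjacent in some member. Hence $L$ splits into
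cells, as it trivially does when $\ell\le2$. Furthermore,
\begin{equation}\label{eq:separated}
 \text{no rainbow path of length two joins different cells.}
\end{equation}
Consequently, exit pairs for all the cells automatically form an exit system
if their $2k$ edges have distinct colors.

\begin{proof}[Proof of Theorem~\ref{thm:fan} and Theorem~\ref{thm:mult}\textup{(1)}]
If $\ell=0$, every pair is admissible, and Proposition~\ref{prop:rich}
applies to any edge of $G_1$. By Lemma~\ref{lem:cells}(1), we may assume that
$\ell\ge1$ and $|H|\ge2$.

We have $k\le|H|$. Otherwise choose $|H|+1\le n$ cells, assign distinct colors
to them, and take an edge from each to $H$ in its color. Two of these edges
share a high end, contrary to \eqref{eq:separated}.

Thus $\sum_K(|K|+1)=\ell+k\le n$, and we can allot disjoint sets of $|K|+1$
colors to the cells $K$. Lemma~\ref{lem:exit} gives a rainbow exit system. By
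Lemma~\ref{lem:cells}(2), we may assume that every cell is a single vertex.

Choose $x\in L$ and $y\in H$ to maximize $m=|c(xy)|$. If a high vertex $z$ has
two or more low neighbors in the union of the members, then
\eqref{eq:separated} forces all edges from $z$ to $L$ to admit only one color.
So the sum of $|c(x'z)|$ over $x'\in L$ is at most $\max\{m,\ell\}$ for every
$z\in H$. Each low vertex has at least two high neighbors in each member.
Therefore
\[
 2n\ell\le|H|\max\{m,\ell\}<n\max\{m,\ell\},
\]
which gives $m>2\ell$. When constructing the exit system, we may allot a color
of $xy$ to the cell $\{x\}$ and take $xy$ as its first edge. Hence $xy$ is
admissible, and Proposition~\ref{prop:rich} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:few}]
If $\ell\le1$, then (RF) is vacuous and Theorem~\ref{thm:fan} applies. If
$\ell\ge2$, then $\ell\le n/6$, so it suffices to find a rainbow cover.

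Let $R$ be a maximal rainbow graph in which every edge meets $L$ and every
low vertex has at most $2\ell$ high neighbors. It has at most
$\binom\ell2+2\ell^2<n$ edges, so some color $i$ is unused. The edges meeting
$L$ in a Hamilton cycle of $G_i$ form a cover $F$. By maximality, any edge of
$F$ outside $R$ has the form $xy$, where $y$ is high and $x$ is a low vertex
with $2\ell$ high neighbors in $R$. One of these neighbors, say $y'$, is
isolated in $F-xy$, since $F-xy$ has fewer than $2\ell$ edges. Replace $xy$ by
$xy'$. Repeating this yields a cover contained in $R$.
\end{proof}

\subsection{The sharp multiplicity threshold}

When $\mu=\ell-1$, greedy coloring is no longer enough, since the exits may
take colors that the cells need. We reserve colors in advance by means of the
Mendelsohn--Dulmage theorem \cite{MD}: if a subset of one side of a bipartite
graph is covered by a matching, and so is a subset of the other side, then a
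single matching covers both subsets.

\begin{proof}[Proof of Theorem~\ref{thm:mult}\textup{(2)}]
On each cell $K$, fix a spanning graph $W_K$ that is complete if $|K|\le3$ and
is a wheel otherwise. It has at most $2|K|-2$ edges, and any two of its
vertices are the ends of a spanning path. Let $W$ be the union of the graphs
$W_K$.

Take a maximum matching in the bipartite graph that joins each edge of $W$ to
the colors it admits. Let $S$ be the set of matched colors, so that
$|S|\le2\ell-2k$. Any set $I$ of at most $\ell-1$ edges of $W$ can be matched
greedily. Hence some matching covers both $I$ and $S$. It has at most $|S|$
edges, so it uses no color outside $S$. Thus
\begin{equation}\label{eq:reserve}
 \text{any set of at most $\ell-1$ edges of $W$ can be colored from $S$.}
\end{equation}

At least $n-2\ell+2k\ge3k$ colors lie outside $S$. By Lemma~\ref{lem:exit},
they yield a rainbow exit system. Since $|H|\ge3n/4>2k$, some high vertex $u$
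lies on no exit edge. The $n-1$ pairs at $u$ admit at least $n^2/2$ colors in
total, counted with multiplicity. So one of them, $e=uz$, satisfies
$|c(e)|>n/2\ge2\ell$.

If $z$ lies in a cell $K$, substitute $e$ for one edge of the exit pair of $K$,
choosing an edge at $z$ if there is one. This gives another exit system.
Whether or not a substitution was made, complete the exit system to a cover
using spanning paths of the graphs $W_K$. These paths have $\ell-k$ edges in
all, and \eqref{eq:reserve} colors them from $S$. If $z$ is high, add $e$ to
the cover; this is possible because $u$ is isolated and $z$ has degree at most
one. In both cases $e$ is admissible, and Proposition~\ref{prop:rich} applies.
\end{proof}

\paragraph{Sharpness.}
Let $2\le\ell\le n/2-1$, and partition $V$ into sets $L$ and $H$ with
$|L|=\ell$. In every member, make $H$ a clique and join two fixed vertices
$y,y'\in H$ to all of $L$. Make $L$ a clique in $\ell-2$ members and
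independent in the others. Every member is $2$-connected, the low vertices are
exactly those of $L$, and each pair in $L$ admits $\ell-2$ colors. The set
$\{y,y'\}$ separates $L$ from the rest of $H$. Hence every Hamilton cycle of
the union has $\ell-1$ edges inside $L$, and cannot be rainbow. This proves the
last assertion of Theorem~\ref{thm:mult}.

\section{Distance within single members}\label{sec:member}

Under the hypothesis of Theorem~\ref{thm:member}, exit edges of different
cells may meet when their colors differ. We separate them by an
augmenting-path argument of the kind used for Drisko's theorem on rainbow
matchings \cite{Drisko,AKZ}.

\subsection{Rainbow exit systems}

\begin{lemma}\label{lem:flow}
If $L$ splits into cells and every member contains an exit system, then there
is a rainbow exit system.
\end{lemma}

\begin{proof}
Form a network whose nodes are a source $\sigma$, a sink $\tau$, the cells, and
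the vertices of $V$. There is an arc of capacity two from $\sigma$ to each
cell. There is an arc from each cell $K$ to each $x\in K$, of capacity two if
$|K|=1$ and of capacity one otherwise. There is an arc of capacity one from
each high vertex to $\tau$.

For a set $E$ of pairs between $L$ and $H$, let $N(E)$ be this network with the
pairs of $E$ added as arcs of infinite capacity, directed towards $H$. An
integral flow of value $j$ uses exactly $j$ pairs of $E$. The sets used by
integral flows of value $2k$ are precisely the exit systems contained in $E$.

Among integral flows that use a rainbow set of pairs, fix one of maximum
value, and let $M$ be the set it uses. Suppose that $|M|<2k$. For every rainbow
$E\supseteq M$, this flow is maximum in $N(E)$. Let $R(E)$ be the set of nodes
reachable from $\sigma$ in its residual network. Then $\tau\notin R(E)$, and
the arcs of $N(E)$ leaving $R(E)$ have total capacity $|M|$.

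Choose a rainbow set $E\supseteq M$ that is maximal subject to
\[
 |E\setminus M|\le|R(E)\cap L|.
\]
Then $|E|<2k+\ell\le|H|+\ell=n$, so a coloring of $E$ leaves some color $i$
unused. The member $G_i$ supports a flow of value $2k>|M|$. It must therefore
have an edge $xy$ with $x\in L\cap R(E)$ and $y\in H\setminus R(E)$. This edge
is not in $E$, and $E'=E\cup\{xy\}$ is rainbow.

Now $y\in R(E')$ and $\tau\notin R(E')$. Hence $M$ contains an edge $x'y$, and
$x'\in R(E')$. On the other hand $x'\notin R(E)$, since the arc from $x'$ to
$y$ has infinite capacity. So $R(E')$ contains more low vertices than $R(E)$,
contrary to the maximality of $E$.
\end{proof}

\subsection{Completing the cycle}

\begin{proof}[Proof of Theorem~\ref{thm:member}]
Suppose that there is no rainbow Hamilton cycle. By Theorem~\ref{thm:fan},
$\ell\ge2$. Any two edges inside $L$ lie in a common member, since each admits
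more than $n/2$ colors. It follows from the hypothesis that $L$ splits into
cells, and that in each member a high vertex has neighbors in at most one cell.

By Lemma~\ref{lem:cells}(1), $|H|\ge2$. Lemma~\ref{lem:exit} then gives an exit
system in every member, and Lemma~\ref{lem:flow} gives a rainbow exit system.
By Lemma~\ref{lem:cells}(2), all cells are single vertices. We thus have a
rainbow cover $F$ whose nontrivial components are $\ell$ paths of length two.
In particular, $n\ge3\ell$.

\emph{Some exit can be moved.}
We claim that, for some rainbow coloring $\phi$ of $F$, there are a component
$uxv$ and an unused color $a$ such that $x$ has a $G_a$-neighbor
$w\notin\{u,v\}$. Suppose not. By minimum degree two, every color that is
unused in some coloring of $F$ is admitted by all edges of $F$. An unused color
exists, and it can then replace any used color. So all edges of $F$ are common,
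contrary to Proposition~\ref{prop:rich}. This proves the claim. Both
\[
 F_v=F-xv+xw\qquad\text{and}\qquad F_u=F-xu+xw
\]
are rainbow covers.

\emph{All high pairs at $v$ are admissible.}
We can add $vu$ to $F_v$, and we can add $vz$ to $F$ for every
$z\in H\setminus\{u,v\}$. By Proposition~\ref{prop:rich}, each of these
$n-\ell-1$ pairs admits at most $2\ell$ colors. In each member, $v$ has at most
one low neighbor. Hence
\begin{equation}\label{eq:last}
 n\Bigl(\frac n2-1\Bigr)\le2\ell(n-\ell-1).
\end{equation}
This is equivalent to $(n-1-2\ell)^2\le1$. Together with $n\ge3\ell$ and
$\ell\ge2$, it forces $\ell=2$, $n=6$, and equality in \eqref{eq:last}.

\emph{The case $n=6$.}
Write $H=\{u,v,w,z\}$, so that $F$ consists of $uxv$ and a path $wx'z$. By the
equality, each member misses exactly one of $vu,vw,vz$, and each of these pairs
is missed by exactly two members. Every $G_i[H]$ has minimum degree at least
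two. Its nonedges therefore lie in one of the three perfect matchings on $H$,
which we call the \emph{type} of color $i$. There are exactly two colors of
each type. Two high pairs that share a vertex lie in different perfect
matchings, so they can be colored with any two colors of different types.

Let $b$ be the second color unused on $F$. The path $uxwx'z$ of $F_v$ leaves
$b$ and $\phi(xv)$ unused, and the pairs $uv,vz$ complete it to a frame. Hence
$b$ and $\phi(xv)$ have the same type. The same argument for $F_u$ shows that
$b$ and $\phi(xu)$ have the same type. This gives three colors of one type, a
contradiction.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}

Theorem~\ref{thm:fan} shows that the obstruction described in \cite{CC} never
occurs. A more demanding question is whether a rainbow Hamilton cycle must
exist when each member is a $2$-connected graph satisfying Fan's condition,
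with no relation between different members. A positive answer would contain the
rainbow Ore theorem. We have neither proved nor refuted this statement.
Corollary~\ref{cor:few} confirms it when $3\ell^2\le n$, and
Theorem~\ref{thm:member} confirms it when low vertices at distance at most two
in some member are adjacent in all members.

The least multiplicity in Theorem~\ref{thm:mult} is determined here only for
$\ell\le n/4$. For $n/4<\ell\le n/2-1$, it lies between $\ell-1$ and $2\ell-1$.
A bound valid for all $\ell$ cannot be smaller than $n-4$. To see this, take
five copies of the same $K_{2,n-2}$ and $n-5$ complete graphs. A Hamilton cycle
has at most four edges meeting the two high vertices, so it cannot use all five
bipartite members.

Finally, the conclusion of Theorem~\ref{thm:closure} holds for $\ell\le n/6$
and can fail for $\ell=n/2+4$. We do not know whether it holds whenever more
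than half of the vertices are high.

\end{document}
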